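\documentclass[10pt]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\JJ}{\mathbb J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Speed of equidistribution on $\PP^k$]{The speed of equidistribution of positive closed currents on $\PP^k$}
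\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every holomorphic endomorphism $f$ of $\PP^k$ of degree $d\geq 2$ and every positive closed $(p,p)$-current $S$ of mass $1$, we bound the distance from $d^{-pn}(f^n)^*S$ to the Green $(p,p)$-current, from above and from below, in terms of the concentration of $S$ near finitely many linear subspaces. This gives a necessary and sufficient condition for exponential equidistribution. We also show that the normalized pull-backs of every algebraic cycle by a suitable iterate of $f$ converge exponentially fast.
\end{abstract}
\maketitle

\section{Introduction}
Fix a holomorphic map $f:\PP^k\to\PP^k$ of algebraic degree $d\geq 2$ and a homogeneous lift $F$ of $f$ to $\CC^{k+1}$. For $1\leq p\leq k$, write $q:=k-p$ and let $\cC_p$ be the set of positive closed $(p,p)$-currents of mass $1$ for the Fubini--Study form $\omega$. The operator $L:=d^{-p}f^*$ preserves $\cC_p$, and $L^n\omega^p$ tends to $T^p$, where $T$ is the Green current. We measure convergence with the norm $\|\cdot\|_{-2}$ dual to the $C^2$-norm on test forms. Ahn obtained the following sufficient condition for exponential equidistribution.

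\begin{theorem}[Theorem 1.2 in \cite{Ahn}]\label{thm:ahn}
There is a proper $f$-invariant analytic set $E$ such that $L^nS\to T^p$ exponentially fast whenever the super-potentials of $S\in\cC_p$ are bounded near $E$.
\end{theorem}

This hypothesis fails for every subvariety that meets $E$. Moreover, $E$ contains the largest proper totally invariant analytic set $\cE$, and it can be strictly larger. Our aim is to replace the hypothesis by a necessary and sufficient one.

Call a nonempty proper linear subspace $V$ \emph{maximally superattracting} if there are $m\geq1$ and $a>0$ such that, for all $n$ and all linear forms $l$ vanishing on $V$, the polynomial $l\circ F^{mn}$ vanishes along $V$ to order at least $ad^{mn}$. We will see that these subspaces form a finite family $\cV$ and lie in $\cE$. If $V$ has codimension $c$, let $z_V$ be the component of $z$ orthogonal to $V$. Put $\varphi_V:=\log(|z_V|/|z|)$, $\varphi_{V,t}:=\max(\varphi_V,-t)$ and
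\[
P_V(S,t):=\sum_{j=0}^{\min(q,c-1)}\int-\varphi_{V,t}\,(\omega+dd^c\varphi_{V,t})^j\wedge\omega^{q-j}\wedge S.
\]
This is a truncated version of the proximity function of value distribution theory. For $t\geq1$, define
\[
m_S(t):=\frac1t\int\min\Big(t,\log^+\frac1{\dist(\cdot,\cE)}\Big)S\wedge\omega^q,\qquad
\varepsilon_S(t):=\frac1t+m_S(t)+\sum_{V\in\cV}\frac{P_V(S,t)}t,
\]
with $m_S=0$ if $\cE=\emptyset$. The function $\varepsilon_S$ is bounded and decreasing. It depends on $f$ only through $\cE$ and $\cV$.

\begin{theorem}\label{thm:main}
There are constants $C,\kappa>0$, depending only on $f$, such that for all $1\leq p\leq k$, all $S\in\cC_p$ and all $n\geq0$,
\[
\|L^nS-T^p\|_{-2}\leq C\,\varepsilon_S(e^{\kappa n})^{\kappa}
\quad\text{and}\quad
\varepsilon_S(e^{n/\kappa})\leq C\big(\|L^nS-T^p\|_{-2}+d^{-n}\big)^{\kappa}.
\]
In particular, $L^nS\to T^p$ exponentially fast if and only if $\varepsilon_S(t)=O(t^{-a})$ for some $a>0$.
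\end{theorem}

\begin{corollary}\label{cor:main}
We have $\|L^nS-T^p\|_{-2}=O(e^{-\kappa^2n})$ in each of the following cases:
\begin{enumerate}
\item the super-potentials of $S$ are bounded near $\cE$;
\item $S=[Z]/\deg Z$, where the effective cycle $Z$ has no component in $\cE$ and meets every $V\in\cV$ properly.
\end{enumerate}
\end{corollary}

The idea of the proof is to regularize currents on polydiscs whose shape is adapted to $f$. We first show that the valuations responsible for slow convergence are monomial in a single system of linear coordinates. They define the polydiscs. Relative to these polydiscs, a backward orbit is exponentially unlikely to come very close to the critical set. A descending induction on $p$ then gives an asymptotic formula for $L^nS$ with a uniform error term (Theorem \ref{thm:asymptotic}), and we estimate its main term by the functions $P_V$.

Several ingredients come from other work. The use of valuations and of the Jacobian formula follows Favre--Jonsson \cite{FJ03,FJ07}. Traces of forms under endomorphisms were used by Kawakami--Totaro \cite{KT}, and Lemma \ref{lem:monomial} is an analogue, for valuations, of the linearity of totally invariant subvarieties (Matsuzawa--Yoshikawa \cite{MY}; see also Luo--Meng \cite{LM}). Our kernels are built on the join, as in \cite{BGS}. The strategy of comparing a current with its regularizations is that of Dinh--Sibony \cite{DS09}.

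Let us recall the closest earlier results. Exponential equidistribution was proved by Dinh--Sibony for points \cite{DS10} and, when $f$ is generic, for all currents \cite{DS09}. For $p=1$, see Favre--Jonsson \cite{FJ03}, Dinh--Sibony \cite{DS08} and, for the speed, Taflin \cite{Taf}. For arbitrary $f$ and $p$, sufficient conditions on $S$ were given by Ahn \cite{Ahn16,Ahn} and Ahn--Nguyen \cite{AN}. Very recently, Liu--Yang--You \cite{LYY} proved the Dinh--Sibony conjecture with exponential speed: it concerns algebraic cycles that meet all components of totally invariant sets properly. Corollary \ref{cor:main} contains both that statement and Theorem \ref{thm:ahn}. Our $\kappa$ is not explicit, and we do not recover the nearly optimal rate that \cite[Theorem A]{LYY} gives for generic cycles. By \cite[Example 1.1]{LYY}, $\kappa$ has to depend on $f$.

For a cycle in special position, the limit need not be $T^p$. Our second result shows that the speed is nevertheless exponential, with no assumption on the cycle.

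\begin{theorem}\label{thm:cycles}
There are $m\geq1$ and $\theta<1$, depending only on $f$, with the following property. For every nonzero effective cycle $Z$ of codimension $p$, there is $S_\infty\in\cC_p$ such that $\|L^{mn}[Z]/\deg Z-S_\infty\|_{-2}=O(\theta^n)$.
\end{theorem}

Section \ref{sec:currents} collects facts on currents. Section \ref{sec:val} classifies the invariant valuations, and Section \ref{sec:polydiscs} constructs the polydiscs. Section \ref{sec:orbits} treats backward orbits, and Section \ref{sec:reg} proves the asymptotic formula. Theorems \ref{thm:main} and \ref{thm:cycles} are proved in Sections \ref{sec:proof} and \ref{sec:cycles}.

\subsection*{Notations}
\begin{itemize}
\item $|z|$, $\|z\|$: the Euclidean norm and the maximum norm;
\item $\cL$: the psh functions $u\not\equiv-\infty$ on $\CC^{k+1}$ with $u(\lambda z)=u(z)+\log|\lambda|$;
\item $G:=\lim d^{-n}\log|F^n|$, so that $T=dd^cG$; $\mu:=T^k$; $J:=\Jac F$;
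\item $\|S\|_B:=\int_BS\wedge\omega^q$;
\item $C$, $O(\cdot)$, $\lesssim$, $\asymp$: the constants depend only on $f$ unless otherwise stated, and may change from line to line.
\end{itemize}

\section{Currents}\label{sec:currents}
We refer to \cite[Chapter III]{Dem} and \cite{DS09} for background. As in \cite{DS09}, positive means strongly positive. Regularization means convolution over the unitary group. The operators $L$ and $\Lambda:=d^{-q}f_*$ are continuous on $\cC_p$ and satisfy $\Lambda L=\mathrm{id}$ \cite{DS07}. Also, $L(S\wedge R)=LS\wedge LR$ if $R$ is smooth, or if $R\in\cC_1$ has continuous potentials. The potentials of $T$ are H\"older continuous. Hence the mass of $T^p$ in the $\rho$-neighborhood of a fixed proper analytic set is $O(\rho^\alpha)$ for some $\alpha>0$ \cite{DNS}.

\begin{lemma}\label{lem:basic}
Let $S,S'\in\cC_p$.
\begin{enumerate}
\item If $S-S'=dd^cU$ with $-W\leq U\leq W$, then $\|L^n(S-S')\|_{-2}\lesssim d^{-n}\sup_R\langle W,R\rangle$, where $R$ runs over the smooth forms in $\cC_{q+1}$. If $W$ is closed, the supremum is its mass.
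\item If $v$ and the quasi-potentials of $T_1,\dots,T_q\in\cC_1$ are fixed H\"older functions, then $|\langle S-S',vT_1\wedge\dots\wedge T_q\rangle|\lesssim\|S-S'\|_{-2}^\alpha$ for some $\alpha>0$.
\item $\|LS-T^p\|_{-2}\lesssim\|S-T^p\|_{-2}^\alpha$ for some $\alpha>0$.
\item Let $\nu,\nu'\in\{S\wedge\omega^q,S\wedge T^q\}$, and let $u$ be $T$-psh with $e^u$ continuous. Then $\nu\{u\leq-2t\}\leq\nu'\{u\leq-t\}+O(1/t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), regularize and note that $d^{-pn}(f^n)^*W$ has mass $d^{-n}\langle W,\Lambda^n\omega^{q+1}\rangle$. For (2), regularize $v$ at a scale $\rho$ and the $T_i$ at the scale $\rho^A$ with $A$ large, integrate by parts, and optimize $\rho$.

For (3), let $\chi$ be a standard cut-off function which vanishes in the $\rho$-neighborhood of the critical set and equals $1$ outside its $2\rho$-neighborhood. Then $\|f_*(\chi\phi)\|_{C^2}\lesssim\rho^{-A}\|\phi\|_{C^2}$ for some $A$. This bounds $\langle LS-T^p,\chi\phi\rangle$. The case $\phi=\omega^q$ shows that $(1-\chi)LS$ has mass $\lesssim\rho^\alpha+\rho^{-A}\|S-T^p\|_{-2}$. Now optimize $\rho$.

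For (4), integrate $t^{-1}(\max(u,-t)-\max(u,-2t))$ against $\nu-\nu'$ by parts.
\end{proof}

Apply (4) to a function with logarithmic poles along $\cE$. By the {\L}ojasiewicz inequality, there is $A\geq1$ such that for $t\geq1$,
\begin{equation}\label{eq:massE}
\nu\{\dist(\cdot,\cE)\leq e^{-At}\}\leq\nu'\{\dist(\cdot,\cE)\leq e^{-t}\}+O(1/t).
\end{equation}

For $t\geq1$, let $\cC_p(t)$ be the set of $S\in\cC_p$ such that $\int(\sup u-u)\,S\wedge\omega^q\leq t$ for all $\omega$-psh $u$. It is stable under regularization. Replacing $\omega$ by $T$, or $\sup u$ by $\int u\,d\mu$, changes $t$ by $O(1)$. Since $d^{1-k}f_*$ preserves the $T$-psh functions of $\mu$-mean zero, we have $L^n\cC_p(t)\subset\cC_p(C+Ctd^{-n})$. If $S\in\cC_p(t)$ and $v$ is a continuous $T$-psh function with $|v|\leq t$, then $S\wedge(T+dd^cv)\in\cC_{p+1}(Ct)$ by integration by parts.

We also need the mixed energy. On a compact complex manifold, let $\vartheta$ be a smooth closed semipositive $(1,1)$-form and $\Omega$ a positive closed current of bidimension $(l,l)$. For continuous $\vartheta$-psh functions, put $\vartheta_v:=\vartheta+dd^cv$ and
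\[
\langle v_0,\dots,v_l\rangle_\Omega:=\sum_{j=0}^l\int v_j\,\vartheta_{v_0}\wedge\dots\wedge\vartheta_{v_{j-1}}\wedge\vartheta^{l-j}\wedge\Omega.
\]
This expression is symmetric. Replacing $v_0$ by $v_0'$ adds $\int(v_0'-v_0)\vartheta_{v_1}\wedge\dots\wedge\vartheta_{v_l}\wedge\Omega$, so it is increasing and Lipschitz in each variable. Let $P_c(v,\Omega):=-\langle v,\dots,v,0,\dots,0\rangle_\Omega$, with $\min(c,l+1)$ entries equal to $v$. For $v\leq0$ it is nonnegative and increases with $c$ and with $\vartheta$. Since $\vartheta_{\theta v}\geq\theta\vartheta_v$,
\begin{equation}\label{eq:scaling}
P_c(v,\Omega)\leq\theta^{-c}P_c(\theta v,\Omega)\qquad(0<\theta\leq1).
\end{equation}
As usual for Monge--Amp\`ere energies, $P_c$ is convex in $v$, and $P_c(\max(v,-t),\Omega)$ is concave in $t$. With $\vartheta=\omega$ and $c=\operatorname{codim}V$, we have $P_V(S,t)=P_c(\varphi_{V,t},S)$. Hence $\varepsilon_S$ is decreasing, and a linear change of coordinates multiplies it by a bounded factor.

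\section{Invariant valuations}\label{sec:val}
Let $X$ be the Berkovich space of $\PP^k$ over the trivially valued field $\CC$. Its points are the semivaluations $v$ on homogeneous polynomials, with values in $[0,\infty]$, which are trivial on $\CC^*$ and satisfy $\min_iv(z_i)=0$. It is compact for pointwise convergence, and $F$ acts continuously on it by
\[
\Phi v(Q):=d^{-1}v(Q\circ F).
\]
A \emph{weight} is a point of $X$ given, in some linear coordinates, by $\sum c_\beta z^\beta\mapsto\min\{\beta\cdot w:c_\beta\neq0\}$. We say that it is \emph{diagonal} in these coordinates. It is diagonal in every basis that splits the filtration it induces on linear forms. Any $w\in\RR^{k+1}$ defines a weight after subtracting $\min_iw_i$.

Let $X_c$ be the compact set of $v\in X$ such that
\[
v(Q)\leq c\deg Q\quad\text{and}\quad v(Q)\leq v(\partial_iQ)+(k+1)c\qquad\text{for all }Q\neq0\text{ and all }i.
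\]
Each weight and each divisorial valuation lies in some $X_c$. Since $\deg J=(k+1)(d-1)$, the chain rule and Cramer's rule give $\Phi(X_c)\subset X_c$.

\subsection{Totally ramified valuations}

\begin{lemma}\label{lem:monomial}
Suppose that, for all $n\geq0$, $\Phi^{-n}(v)$ is a single point $v_n$ and $v_n\in X_c$. Then $v$ is a weight.
\end{lemma}

\begin{proof}
Put $\hat v:=v+\deg$. Extend it to polynomials by taking the minimum over homogeneous components, and then to $\CC(z)$. Choose coordinates that split the filtration of linear forms by $\hat v$, and put $\wt(z_i):=\hat v(z_i)>0$.

Assume that $v$ is not a weight. Then the initial forms of the $z_i$ in the graded ring of $\hat v$ are algebraically dependent. Let $z_0,\dots,z_{m+1}$ be a minimal dependent subset. Its ideal of relations is prime of height one. So it is generated by an irreducible polynomial $Q$, homogeneous of degree $e$ and weighted homogeneous, with $4\epsilon:=\hat v(Q)-\wt(Q)>0$. By the choice of coordinates $e\geq2$, and hence $m\geq1$. Put $B:=\partial_{m+1}Q\neq0$. On polynomials of degree less than $e$ in these variables, $\hat v=\wt$.

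\emph{Step 1: a rational form.} Let $\widetilde Y$ be a resolution of $Y:=\{Q=0\}\subset\PP^{m+1}$, with canonical class $K$ and hyperplane class $H$. Cut by $m-1$ general hyperplanes to get a smooth irreducible curve $\Gamma$. By Kawamata--Viehweg vanishing, $H^0(\widetilde Y,K+mH)$ surjects onto $H^0(\Gamma,K_\Gamma+H)$, which has dimension $g(\Gamma)-1+e>0$. By adjunction, a nonzero section of $K+mH$ is the restriction to the cone over $Y$ of a form
\[
\eta=\frac{Pz_0\cdots z_m}{B}\,d\log\frac{z_1}{z_0}\wedge\dots\wedge d\log\frac{z_m}{z_0},\qquad\deg P=e-2.
\]
The space of these sections is invariant under $a_r:=\diag(r^{\wt(z_i)})$. We can therefore take $\eta$ weighted homogeneous, say of weight $\varpi$. The measure $|\eta|^2/|z|^{2m}$ on $Y$ comes from a smooth volume density on $\widetilde Y$. Its mass equals that of $r^{2\varpi}|\eta|^2/|a_rz|^{2m}$, and $|a_rz|<|z|$ for $r<1$. Hence $\varpi>0$.

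\emph{Step 2: an $L^2$ estimate.} For a large $N$, put
\[
\rho:=\Big(\sum_{i=0}^k|z_i|^{N/\wt(z_i)}+|Q|^{N/\hat v(Q)}\Big)^{1/N},\qquad\chi:=\chi_0(\log|B|-b\log\rho).
\]
Here $b:=\wt(B)+\epsilon$, and $\chi_0$ is smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $A_r:=\{r/2\leq\rho\leq r\}\cap\supp d\chi$, $g:=F^n$ and $D:=d^n$. We claim that for small $r$,
\begin{equation}\label{eq:L2}
\int_{g^{-1}(A_r)}|g^*\eta|^2\leq C_nr^{2\varpi+\gamma},
\end{equation}
with $\gamma>0$ independent of $n$.

On $A_r$, put $Z:=a_r^{-1}(z_0,\dots,z_{m+1})$ and $\delta:=r^\epsilon$. Then $\|Z\|\leq1$, $|Q(Z)|\leq\delta^4$ and $|B(Z)|\asymp\delta$. By Newton's method, changing $Z_{m+1}$ by $O(\delta^3)$ gives a point $Z'$ of the cone over $Y$. This changes $P/B$ by $O(\delta)$. Write $\|B\|:=|B|/|z|^{e-1}$. For small $\alpha>0$ we have $|Z'|^{2m}\lesssim(\delta/\|B(Z')\|)^\alpha$, and $\|B\|^{-\alpha}$ is integrable on $\widetilde Y$. So, on $A_r$, the form $i^{m^2}\eta\wedge\bar\eta$ is at most $r^{2\varpi}$ times the pull-back by $[Z_0:\dots:Z_m]$ of a volume density on $\PP^m$ of mass $O(\delta^\alpha)$. The fibers of $[Z_0:\dots:Z_m]\circ g$ have degree at most $D^m$, so their volume in the unit ball is bounded independently of $r$. Fubini's theorem gives \eqref{eq:L2}.

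\emph{Step 3: approximation by a polynomial form.} Consider the psh function
\[
\Psi:=\Big(2\varpi+\frac\gamma2\Big)\log\rho+\frac\gamma{8b}\log(|B|^2+\rho^{2b}).
\]
It satisfies $d\chi\wedge d^c\chi\lesssim dd^c\Psi$, and $e^{-\Psi}\asymp r^{-2\varpi-3\gamma/4}$ on $A_r$. Let $h$ be a coefficient of $g^*\eta$ in the coordinates $x$ of the source. By \eqref{eq:L2}, H\"ormander's estimate with the weight $\Psi\circ g+|x|^2$ applies to $\bar\partial((\chi\circ g)h)$ on a small punctured ball \cite[VIII.6.1]{Dem}. We obtain a holomorphic function $h'$ with
\begin{equation}\label{eq:integrable}
\int_{\{\chi\circ g=1\}}|h-h'|^2(\rho\circ g)^{-2\varpi-\gamma/2}<\infty
\end{equation}
near $0$. It extends across $0$. After averaging over the circle, it is a homogeneous polynomial of the same degree as $h$.

Let $w:=\hat v_n/D$. This valuation extends $\hat v$ through $g$, and $w(\partial_iy)\geq w(y)-O(1/D)$ for all $y\in\CC(x)$. Take a resolution on which $h-h'$ (if nonzero), $B\circ g$, $Q\circ g$, the components of $g$ and the Jacobian of the resolution are monomials times units near a general point of the center of $w$. Choose rational local coordinates $y_j$ there, each of which is a unit or defines a divisor through the center. On the set $\{|y_j|\asymp e^{-sw(y_j)}\}$, with $s$ large, each of the listed functions has size $e^{-sw(\cdot)}$. So $\rho\circ g\asymp e^{-s}$ and $\chi\circ g=1$ on this set. Its image has volume $\asymp e^{-2sA}$, where $A=-w(\det(\partial_iy_j/y_j))\leq O(1/D)$. Thus \eqref{eq:integrable} gives
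\[
w(h-h')\geq\varpi+\gamma/4-A>\varpi
\]
once $n$ is large.

\emph{Step 4: the trace.} Let $\mathbb K$ be the Galois closure of $\CC(x)$ over $\CC(z)$, and $\tilde v$ an extension of $\hat v$ to $\mathbb K$. Call an $m$-form over $\mathbb K$ \emph{small} if it is a sum of terms $h\,d\log h_1\wedge\dots\wedge d\log h_m$ with $\tilde v(h)>\varpi$. Since $\Phi^{-n}(v)=\{v_n\}$, every extension of $\hat v$ to $\CC(x)$ agrees with $w$ on homogeneous elements. So Step 3 gives a polynomial $m$-form $\beta$, homogeneous of degree $mD$, such that all conjugates of $\beta-g^*\eta$ are small.

Let $\iota$ be the contraction with the Euler field. The operator $(mD)^{-1}\iota d$ fixes $g^*\eta$. It sends a term as above, with homogeneous entries, to a linear combination of such terms with the same $h$. Hence we may assume that $\iota\beta=0$. The trace $g_*\beta$ is then a polynomial $m$-form of degree $m$ killed by $\iota$. It has constant coefficients, so it is zero. Therefore $\eta$ is small.

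This is impossible. Indeed, $\hat v$ is monomial in $z_0,\dots,z_m$. After a monomial change of variables, $\eta=h_0\,d\log h_1\wedge\dots\wedge d\log h_m$, where $\tilde v(h_0)=\varpi$, the values of $h_1,\dots,h_l$ are rationally independent, and $h_{l+1},\dots,h_m$ have value $0$ and algebraically independent residues. Take a smooth projective model of $\mathbb K$ on which all the functions involved, and their quotients by $h_0$, are morphisms to $\PP^1$ with divisors in a normal crossing divisor $\Delta$. If $\eta$ is small, then $\eta/h_0$ vanishes at the center of $\tilde v$ as a section of $\Omega^m(\log\Delta)$. But at this center, $d\log h_1,\dots,d\log h_l$ have independent residues, while $d\log h_{l+1},\dots,d\log h_m$ have no residues and restrict to independent forms on the center. So $\eta/h_0$ does not vanish there.
\end{proof}

\subsection{Periodic weights}
We use the following facts from \cite{BJ}; see Theorem A there. A \emph{Fubini--Study function} on $X$ is a function $v\mapsto N^{-1}\max_j(\lambda_j-v(Q_j))$, where $\lambda_j\in\mathbb Q$ and the $Q_j$ have degree $N$ and no common zero. Psh functions are decreasing limits of nets of such functions. They are determined by their values at divisorial valuations. The energy $\mathrm E$ is increasing on psh functions, and $\mathrm E(\varphi)\leq\sup\varphi$. For a Radon probability measure $\nu$, put
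\[
\mathrm E^\vee(\nu):=\sup_\varphi\Big(\mathrm E(\varphi)-\int\varphi\,d\nu\Big).
\]
If this is finite, the supremum is attained by a psh function, unique up to a constant, and $\nu$ is its Monge--Amp\`ere measure. For a weight $w$, $\mathrm E^\vee(\delta_w)$ is the mean of the $w_i$.

Moreover, $\mathrm E(\varphi\circ\Phi)=\mathrm E(\varphi)$. This follows from the projection formula, because on test configurations $\varphi\mapsto\varphi\circ\Phi$ is the pull-back by $(x,s)\mapsto(f(x),s^d)$, with the polarization divided by $d$.

\begin{proposition}\label{prop:weights}
Every $\Phi$-invariant Radon probability measure on $X_c$ is carried by periodic weights. All periodic weights are diagonal in a common system of coordinates, and their periods are at most $(k+1)!$.
\end{proposition}

\begin{proof}
For two weights, write $w\to w'$ if $\Phi w=w'$ and $\sum w_i=\sum w_i'$. Let $\cW$ be the set of weights $w$ that admit an infinite chain $\dots\to w^{(2)}\to w^{(1)}\to w$.

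The function $e(v):=\mathrm E^\vee(\delta_v)$ is bounded and lower semicontinuous on $X_c$, and $e\circ\Phi\leq e$. We claim that if $e(\Phi v)=e(v)$, then $v$ is the only preimage of $\Phi v$. In this case the maximizer $\varphi$ for $\delta_v$, normalized by $\varphi(v)=0$, factors through $\Phi$. By uniqueness, $\varphi$ dominates every psh function vanishing at $v$, in particular $v'\mapsto(v(Q)-v'(Q))/\deg Q$. So $\Phi v'=\Phi v$ implies $v'\geq v$. Distinct extensions of a valuation to a finite ring extension are not comparable, by weak approximation and clearing denominators. This proves the claim.

For an invariant measure on $X_c$, we have $e\circ\Phi=e$ almost everywhere. So almost every $v$ has, for each $n$, a preimage $v_n\in X_c$ under $\Phi^n$ with $e(v_n)=e(v)$. By the claim and Lemma \ref{lem:monomial}, all the $v_n$ are weights, and $v\in\cW$. In particular, $\cW$ contains the periodic weights. It remains to prove the second assertion for $\cW$, including periodicity.

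Suppose that $w\to w'$. In coordinates adapted to $w$ on the source and to $w'$ on the target, put $a_t:=\diag(e^{-tw_i})$ and $a'_t:=\diag(e^{-tw'_i})$. The maps $(a'_t)^{-d}Fa_t$ all have the same resultant, and they converge as $t\to\infty$. So their limit $\bar F$ is a finite map. It satisfies $\bar Fa_t=(a'_t)^d\bar F$, and hence sends each eigenspace of $\diag(w)$ into the eigenspace of $\diag(w')$ with the same eigenvalue. Thus the $w'_i$ are a permutation of the $w_i$.

For a matrix $\xi$, define
\[
\cT\xi(y):=d^{-k-2}\sum_{F(x)=y}DF(x)\,\xi x.
\]
This is holomorphic and homogeneous of degree $1$ in $y$, so it is again a matrix. The operator $\cT$ depends continuously on $F$ and is equivariant under linear changes of coordinates. Hence
\[
\|(a'_t)^{-d}(\cT\xi)(a'_t)^d\|\leq C_{w,w'}\|a_t^{-1}\xi a_t\|\qquad(t\geq0).
\]
Let $I:=\bigcap_n\operatorname{Im}\cT^n$, which equals $\operatorname{Im}\cT^N$ for large $N$. If $\xi\in I$ and $w\in\cW$, iterating along a chain shows that the exponential growth rate of $\|a_t^{-1}\xi a_t\|$ is at most $d^{-n}\max_iw_i$ for every $n$. So $\xi$ preserves the filtration of $w$.

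Call $\xi$ an \emph{Euler operator} of $w$ if $a_t^{-1}\xi a_t\to\diag(w)$. This means that $\xi$ preserves the filtration and acts on each graded piece by its weight. Such a $\xi$ is diagonalizable, and its eigenspaces split the filtration. The operator $\cT$ of $\bar F$ sends $\diag(w)$ to $\diag(w')$. So $\cT$ sends Euler operators of $w$ to Euler operators of $w'$, and $I$ contains an Euler operator of each $w\in\cW$.

Let $\mathbb G$ be the algebraic group preserving the filtrations of all $w\in\cW$. Its Lie algebra contains $I$. Conjugating by $\mathbb G$, we find an Euler operator of each $w\in\cW$ in the Lie algebra of one fixed maximal torus. So all $w\in\cW$ are diagonal in coordinates that diagonalize this torus. A chain therefore takes at most $(k+1)!$ values, and $w$ is periodic with period at most $(k+1)!$.
\end{proof}

Given coordinates, consider the rational polyhedral cone
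\[
\Sigma:=\{y\in\RR^{k+1}:\beta\cdot y-dy_i\geq0\text{ for every }i\text{ and every monomial }z^\beta\text{ of }F_i\}.
\]
We call $\beta\cdot y-dy_i$ the \emph{slack} of the monomial. For $y\in\Sigma$, let $F^y$ consist of the terms of $F$ with zero slack. As above, $F^y$ has the same resultant as $F$. So the weight $y$ is fixed by $\Phi$, and $y(J)=(d-1)\sum y_i$ when $\min_iy_i=0$.

We say that $F$ is \emph{normalized} if every periodic weight comes from $\Sigma$. By Proposition \ref{prop:weights}, some iterate of $F$ is normalized in suitable coordinates. Passing to an iterate changes neither $\cE$ nor $\cV$, and by Lemma \ref{lem:basic}(3) it suffices to prove Theorem \ref{thm:main} for an iterate. \emph{From now on, $F$ is normalized.}

\begin{lemma}\label{lem:degenerate}
For $y\in\Sigma$, the map $F^y$ is normalized.
\end{lemma}

\begin{proof}
Let $w$ be a weight of period $l$ for $F^y$. The weights $y$ and $-y$ are fixed for $F^y$, so $w$, $y$ and $-y$ are diagonal in a common basis. This basis splits two opposite filtrations, so it consists of eigenvectors of $\diag(y)$. In this basis, $(F^y)^l$ is the part of $F^l$ with zero $y$-slack, and the other terms have positive $y$-slack. Hence $w+Ay$ is fixed for $F^l$ when $A$ is large, and so it comes from $\Sigma$. The filtrations of $w$ and $w+Ay$ are direct sums over the eigenspaces of $\diag(y)$, and differ by a shift on each. So $w$ is diagonal in the original coordinates and lies in $\Sigma-Ay$. This set is contained in the cone of $F^y$.
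\end{proof}

\subsection{Invariant measures}
The cone $\Sigma$ contains the constant vectors and is stable under coordinatewise maximum. For $x\in\RR^{k+1}$, let $r(x)$ be its largest element below $x$. By linear programming duality,
\begin{equation}\label{eq:r}
r_i(x)=\min_{\gamma\in\Gamma_i}\gamma\cdot x,
\end{equation}
where $\Gamma_i$ is a finite set of rational probability vectors. This formula also makes sense when some $x_j$ are $+\infty$. For $v\in X$, let $r(v)$ be the monomial semivaluation given by $r(v(z_0),\dots,v(z_k))$. Then $r$ is a continuous retraction and $r(v)\leq v$. By \eqref{eq:r}, if $\varphi$ is psh, then $\varphi\circ r$ is psh and $\varphi\circ r\geq\varphi$. For $y\in\Sigma$, the finiteness of $F^y$ gives $\min_i(\Phi v(z_i)-y_i)=\min_i(v(z_i)-y_i)$. Hence $r\circ\Phi=r$.

For $v\in X_c$, define the bounded nonnegative functions
\[
\alpha(v):=\sup_{Q,i}\big(v(Q)-v(\partial_iQ)-r_i(v)\big),\qquad j(v):=v(J)-(d-1)\sum_ir_i(v).
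\]
Applying $\partial^\beta$ to $Q$, where $z^\beta$ is a monomial of $Q$ of least weight, we get $v\leq r(v)+\alpha(v)\deg$. Since $v(\partial_lF_i)\geq dr_i(v)-r_l(v)$, Cramer's rule gives $\alpha(\Phi v)\leq(\alpha(v)+j(v))/d$. The function $j$ is continuous on $X_c$ and vanishes at periodic weights. By Proposition \ref{prop:weights}, the Ces\`aro means of $j(\Phi^nv)$ tend to $0$. Hence so do those of $\alpha_n:=\alpha(\Phi^nv)$, and
\begin{equation}\label{eq:attract}
r(v)\leq\Phi^nv\leq r(v)+\alpha_n\deg.
\end{equation}

\begin{proposition}\label{prop:invariant}
Let $\nu$ be a $\Phi$-invariant Radon probability measure on $X$ such that $\int(\sup\varphi-\varphi)\,d\nu$ is bounded over all Fubini--Study functions $\varphi$. Then $\nu$ is carried by the weights coming from $\Sigma$.
\end{proposition}

\begin{proof}
We have $\mathrm E^\vee(\nu)<\infty$. Let $\psi$ be a maximizer. Then $\psi\circ\Phi$ is a maximizer with the same energy, so $\psi\circ\Phi=\psi$. For divisorial $v$, \eqref{eq:attract} gives $0\leq\psi(r(v))-\psi(v)\leq\alpha_n$ for all $n$. Hence $\psi=\psi\circ r$. For any Fubini--Study function $\varphi$,
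\[
\mathrm E(\varphi)-\int\varphi\,d(r_*\nu)\leq\mathrm E(\varphi\circ r)-\int\varphi\circ r\,d\nu\leq\mathrm E(\psi)-\int\psi\,d(r_*\nu).
\]
So $\psi$ is also a maximizer for $r_*\nu$, and $r_*\nu=\nu$. Finally, the hypothesis implies that $v(z_i)<\infty$ almost everywhere.
\end{proof}

\begin{lemma}\label{lem:V}
The family $\cV$ consists of the subspaces $V_w:=\{z_i=0\text{ whenever }w_i>0\}$, where $w\in\Sigma\setminus\{0\}$ and $\min_iw_i=0$.
\end{lemma}

\begin{proof}
The fixed weight $w$ is comparable to $\ord_{V_w}$, so $V_w\in\cV$. Conversely, let $V\in\cV$ and $w:=r(\ord_V)\leq\ord_V$. By \eqref{eq:attract}, $w$ is positive on the linear forms vanishing on $V$. It is zero on the others, so $V=V_w$.
\end{proof}

\section{Polydiscs adapted to $f$}\label{sec:polydiscs}
For $0\leq t\leq\infty$, let $\cA_t$ be the set of matrices $\diag(e^{-y_i})$ with $y\in\Sigma$ and $\max y_i-\min y_i\leq t$. We identify diagonal matrices with vectors, and we omit the index $t$ when it is $\infty$. For $a\in\cA$, the map $F_a:=a^{-d}Fa$ has bounded coefficients and the same resultant as $F$. So these maps lie in a compact family of finite maps, and
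\begin{equation}\label{eq:goodred}
\|a^{-d}F(z)\|\asymp\|a^{-1}z\|^d\qquad(a\in\cA).
\end{equation}
Define
\[
N_i^t(z):=\inf_{a\in\cA_t}a_i\|a^{-1}z\|,\qquad\delta_t(z,z'):=\sup_{a\in\cA_t}\frac{\|a^{-1}(z'-z)\|}{\|a^{-1}z\|}=\max_i\frac{|z_i'-z_i|}{N_i^t(z)}.
\]
Thus $N^t(z)$ is the polyradius of the smallest polydisc of the family $\cA_t$ that contains $z$. By \eqref{eq:r}, $N_i(z)=\max_{\gamma\in\Gamma_i}|z^\gamma|$. The vector $N^t(z)$ is obtained from $N(z)$ by replacing each $|z_j|$ with $\max(|z_j|,e^{-t}\|z\|)$. Hence $\log N_i^t\in\cL$. By \eqref{eq:goodred}, the limits $G_i^t:=\lim d^{-n}\log N_i^{d^nt}\circ F^n$ exist in $\cL$ and satisfy
\[
G_i^t=\log N_i^t+O(1),\qquad G_i^t\leq G,\qquad G_i^{dt}\circ F=dG_i^t.
\]
The definitions also give
\begin{equation}\label{eq:chart}
\delta_t(z,z')\leq\tfrac12\ \Longrightarrow\ N^t(z')\asymp N^t(z)\ \text{ and }\ \delta_{dt}(F(z),F(z'))\lesssim\delta_t(z,z').
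\end{equation}
Iterating, we get $|G_i^t(z)-G_i^t(z')|\lesssim d^{-n}$ if $\delta_t(z,z')\leq C^{-n}$. So $G_i^t-G$ is H\"older continuous for finite $t$.

Put $\ell:=\max_i(G-G_i)$. Then $\ell\circ f=d\ell$ and $N\leq N^t\lesssim e^{\max(\ell-t,0)}N$. The set $\cD:=\{\ell=\infty\}$ is a totally invariant union of coordinate subspaces, so $\cD\subset\cE$.

For a nonempty set $I$ of indices, put $\varphi_I^t:=\max_{i\in I}\log N_i^t-\log|z|$. If $V=V_w$ and $I=\{i:w_i>0\}$, testing with the matrices $\diag(e^{-sw_i})$ shows that, for some $\theta\in(0,1]$,
\begin{equation}\label{eq:compareV}
\varphi_{V,t}-O(1)\leq\varphi_I^t\leq\theta\varphi_{V,t}+O(1).
\end{equation}
In particular $V\subset\cD$. For a general $I$, let $Z_I:=\{N_i=0\text{ for all }i\in I\}$. If $z\in Z_I$ and $x$ is the indicator vector of $\{j:z_j=0\}$, then $w:=r(x)$ is positive on $I$ and $z\in V_w\subset Z_I$. So $Z_I$ is a union of members of $\cV$ of codimension at least $\#I$. By the {\L}ojasiewicz inequality,
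\begin{equation}\label{eq:compareI}
\varphi_I^t\geq C\sum_{V\in\cV,\,V\subset Z_I}\varphi_{V,t}-C.
\end{equation}

We measure closeness to the critical set by the function
\[
b(z):=C_0-\log|\Jac F_a(a^{-1}z)|=C_0+(d-1)\sum_i\log N_i(z)-\log|J(z)|,
\]
where $a=N(z)$ and $C_0$ is a large constant, so that $b\geq1$. We set $b=\infty$ on $\cD$, and $b_n:=\sum_{j<n}b\circ f^j$. By \eqref{eq:chart} and the compactness of the family of maps $F_a$, if $\delta(z,z')\leq1/2$ then
\begin{equation}\label{eq:b}
b(z')\geq\min\big(b(z),-\log\delta(z,z')\big)-O(1).
\end{equation}

\begin{lemma}\label{lem:branch}
Let $y=F^n(x)$ with $b_n(x)<\infty$. On $\{\delta(y,\cdot)\leq e^{-2b_n(x)}\}$ there is an inverse branch $h$ of $F^n$ such that $h(y)=x$ and $\delta(x,h(y'))\leq e^{b_n(x)}\delta(y,y')$.
\end{lemma}

\begin{proof}
For $n=1$, apply the inverse function theorem to $F_a$ at $a^{-1}x$, where $a=N(x)$. The second derivatives of $F_a$ are bounded, $a^d\asymp N(y)$, and $C_0$ absorbs the constants. The general case follows by composition.
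\end{proof}

\section{Backward orbits near the critical set}\label{sec:orbits}
The point of the next estimate is that $\lambda$ is strictly larger than $d$.

\begin{proposition}\label{prop:orbits}
There is $\lambda>d$ such that, for $\tau,s\geq d^n$ and $\nu\in\cC_k(\tau)$,
\[
L^n\nu\{b\geq s\}\lesssim\Big(\frac\tau{s\lambda^n}\Big)^{1/3}.
\]
\end{proposition}

For $u\in\cL$, let $\hat u(z)\geq u(z)$ be the supremum of $u$ on the polydisc of polyradius $N(z)$ centered at $0$. Put $u^F(y):=d^{-k}\sum_{F(x)=y}u(x)$, which is again in $\cL$. If $u$ has supremum $0$ on the unit polydisc, then by compactness $u^{F_a}$ has supremum at least $-C$ there, for all $a\in\cA$. Taking $a=N(x)$ gives $\widehat{u^F}(F(x))\geq d\hat u(x)-C$ for all $u$. Hence
\[
\int(\hat u-u)\,dL\nu\leq d^{-1}\int(\widehat{u^F}-u^F)\,d\nu+C.
\]
Fix a large constant $C_1$. A probability measure $\nu$ on $\PP^k\setminus\cD$ is \emph{$\tau$-regular} if each $G_i-G$ oscillates by at most $\tau$ on $\supp\nu$, and $\int(\hat u-u)\,d\nu\leq\tau+C_1$ for all $u\in\cL$. In this case $L\nu$ is $(\tau/d)$-regular. For $u=\log|J|/\deg J$ we have $b=(\hat u-u)\deg J+O(1)$. So, for $\tau$-regular $\nu$,
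\begin{equation}\label{eq:trivial}
L^n\nu\{b\geq s\}\lesssim\tau d^{-n}/s\qquad(\tau\geq d^n).
\end{equation}

\begin{lemma}\label{lem:soft}
Given $\epsilon>0$ and $h\geq1$, there is $m$ with the following property. If $\tau\geq d^{2m}$ and $\nu$ is $\tau$-regular, then there is $1\leq i\leq m$ such that $L^j\nu\{b\geq\epsilon\tau d^{-j}\}\leq\epsilon$ for $i<j\leq i+h$.
\end{lemma}

\begin{proof}
Suppose not. Then for each large $m$ there are $\tau\geq d^{2m}$ and a $\tau$-regular $\nu$ such that, with $t_j:=\tau d^{-j}$,
\begin{equation}\label{eq:contra}
\frac1m\sum_{j=1}^mL^j\nu\{b\geq\epsilon t_j\}\geq\frac\epsilon{2h}.
\end{equation}
Pick $z\in\supp\nu$ and put $y:=-\tau^{-1}\log N(z)\in\Sigma$. Along a subsequence of $m$, each slack of $y$ is bounded or tends to infinity. After changing $y$ by a bounded vector, the bounded slacks are zero. Then $\bar F:=F^y$ does not depend on $m$. Denote its cone by $\bar\Sigma$.

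Put $a_j:=\diag(e^{-t_jy_i})$ and $\nu_j:=(a_j^{-1})_*L^j\nu$. On $\supp L^j\nu$, we have $\log N=\log a_j+O(t_j)$ modulo constant vectors. Regularity, applied to the functions $u\circ a_j^{-1}$, therefore gives $\nu_j\in\cC_k(C't_j)$ with $C'$ independent of $m$ and $j$. The map $F_{a_j}$ sends $\nu_j$ to $\nu_{j-1}$, and $F_{a_j}=\bar F+O(e^{-A_mt_j})$ with $A_m\to\infty$.

Send $x\in\PP^k$ to the point
\[
\iota_j(x):=\big(-t_j^{-1}\log(|Q(x)|/\|x\|^{\deg Q})\big)_Q
\]
of the compact space $\prod_Q[-\infty,\infty]$, where $Q$ runs over the homogeneous polynomials. Let $\nu_\infty$ be a cluster point of $m^{-1}\sum_j(\iota_j)_*\nu_j$. Since $t_j\geq d^m$, it is supported in $X$. By the previous paragraph, it is invariant under the action of $\bar F$. It also satisfies the bound in Proposition \ref{prop:invariant}, as one sees by testing $\nu_j$ against $N^{-1}\max_l(t_j\lambda_l+\log|Q_l|)$. By that proposition and Lemma \ref{lem:degenerate}, $\nu_\infty$ is carried by $\bar\Sigma$.

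Fix $w\in\bar\Sigma$ with $\min w_i=0$, and $\epsilon'>0$. For large $m$ we have $y+w\in\Sigma$. So, if $\iota_j(x)$ is in a small neighborhood of $w$, then
\[
\frac{N_i(a_jx)}{a_{j,i}}\leq e^{-t_j(w_i-\epsilon')}\quad\text{and}\quad|\Jac F_{a_j}(x)|\geq e^{-t_j((d-1)\sum w_i+\epsilon')}
\]
for the lift with $\|x\|=1$. Thus $b(a_jx)\lesssim\epsilon't_j$. Finitely many such neighborhoods have total $\nu_\infty$-measure greater than $1-\epsilon/4h$. For small $\epsilon'$, this contradicts \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orbits}]
Let $\mathsf p(n,\tau,s)$ be the supremum of $L^n\nu\{b\geq s\}$ over $\tau$-regular $\nu$. We prove by induction on $n$ that
\begin{equation}\label{eq:renewal}
\mathsf p(n,\tau,s)\leq K\Big(\frac\tau{s\lambda^n}\Big)^{1/2}\qquad(\tau,s\geq d^n).
\end{equation}
The constants are chosen in this order: $\epsilon$ small, $h$ large, $\epsilon'\leq\epsilon$ small, $m$ given by Lemma \ref{lem:soft} for $(\epsilon',h)$, $\lambda\in(d,d^2)$ close to $d$, $n_0\geq2m$ large, and $K$ large. If $n\leq n_0$ or $\tau\leq\epsilon^{-1}d^ms$, then \eqref{eq:renewal} follows from \eqref{eq:trivial} and $\mathsf p\leq1$. Otherwise, take $i$ from Lemma \ref{lem:soft} and put $\rho:=\epsilon\tau d^{-i}\geq s$.

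Let $x_0,x_1,\dots$ be a random backward orbit, where $x_j$ has law $L^j\nu$. For $i<j\leq n$, let $\eta_j$ be the probability of the event $b(x_j)\geq\rho d^{-(j-i)/2}$. Then $\eta_j\leq\epsilon'$ for $j\leq i+h$, and $\eta_j\lesssim\epsilon^{-1}d^{-(j-i)/2}$ for all $j$ by \eqref{eq:trivial}. Conditioned on this event, the law of $x_j$ is $(C\tau d^{-j}/\eta_j)$-regular.

If none of these events occurs, then $b_{n-i}(x_n)\leq3\rho$. Working with lifts, move $x_i$ to $x_i':=x_i+e^{-7\rho}N(x_i)\zeta$, where $\zeta$ is uniform in the unit polydisc. Given $x_i$, the law of $x_i'$ is $C\rho$-regular. This follows from \eqref{eq:chart} and from the fact that, for $u\in\cL$, the mean of $u(x_i')$ is at least $\hat u(x_i)-7\rho-O(1)$. Lemma \ref{lem:branch} associates to each such $x_n$, injectively, a preimage $x_n'$ of $x_i'$ with $\delta(x_n,x_n')\leq e^{-4\rho}$. By \eqref{eq:b}, $b(x_n)\geq s$ implies $b(x_n')\geq s/2$. Therefore
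\[
L^n\nu\{b\geq s\}\leq\mathsf p(n-i,C\rho,s/2)+\sum_{j>i}\eta_j\,\mathsf p(n-j,C\tau d^{-j}/\eta_j,s).
\]
By induction, this is at most the right side of \eqref{eq:renewal} multiplied by
\[
C\epsilon^{1/2}(\lambda/d)^{i/2}+C\sum_{j>i}\eta_j^{1/2}(\lambda/d)^{j/2}.
\]
With our order of choices, this factor is less than $1$. So \eqref{eq:renewal} holds.

Now let $\nu\in\cC_k(\tau)$ and let $A$ be large. The set $\{\ell>A\tau\}$ has measure $O(1/A)$, and the normalized restriction of $\nu$ to its complement is $CA\tau$-regular. So $L^n\nu\{b\geq s\}\lesssim A^{-1}+(A\tau/s\lambda^n)^{1/2}$. It remains to optimize $A$.
\end{proof}

\section{Regularization of currents}\label{sec:reg}
\subsection{Kernels}
Let $\JJ$ be the blow-up of $\PP^{2k+1}=\{[z:z']\}$ along $\{z=0\}\cup\{z'=0\}$, and let $\pi,\pi':\JJ\to\PP^k$ be the two projections. Let $\psi=(\psi_0,\dots,\psi_k)$ be log-homogeneous psh functions on $\CC^{2k+2}$, continuous outside $0$. Define
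\[
K_\psi S:=\pi_*\big(dd^c\psi_0\wedge\dots\wedge dd^c\psi_k\wedge\pi'^*S\big).
\]
This is a continuous operator on $\cC_p$. If all the $\psi_i$ equal $\psi^0:=\log|(z,z')|$, then $K_\psi S=\omega^p$ by unitary invariance. In general, $K_\psi S-K_{\psi'}S=dd^cU$ with
\begin{equation}\label{eq:telescope}
U=\sum_j\pi_*\Big((\psi_j-\psi_j')\bigwedge_{i<j}dd^c\psi_i\wedge\bigwedge_{i>j}dd^c\psi_i'\wedge\pi'^*S\Big).
\end{equation}
If $|\psi_i-\psi'_i|\leq s$ for all $i$, then $\pm U$ is bounded by a positive closed current of mass $(k+1)s$. So Lemma \ref{lem:basic}(1) gives
\begin{equation}\label{eq:lipschitz}
\|L^n(K_\psi S-K_{\psi'}S)\|_{-2}\lesssim sd^{-n}.
\end{equation}
In the same way, if $|\psi_i-\psi^0|\lesssim t$, then $K_\psi\cC_p\subset\cC_p(Ct)$, and $S\wedge K_\psi R\in\cC_k(Ct)$ for smooth $S\in\cC_p(t)$ and all $R\in\cC_q$.

Let $F'$ lift another endomorphism $f'$ of degree $d$, with push-forward operator $\Lambda'$. The map $(F,F')$ of $\JJ$ covers $f\times f'$ and has degree $d$ on the fibers of $(\pi,\pi')$. Hence
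\begin{equation}\label{eq:commute}
K_{d^{-1}\psi\circ(F,F')}=LK_\psi\Lambda'.
\end{equation}

For finite $t$, let $\Pi_t$ and $\Pi_{t,s}$ be the operators given respectively by
\[
\psi_i:=\max(G_i^t(z),G_i^t(z'))\quad\text{and}\quad\psi_i^s:=\max(\log|z_i-z_i'|,\psi_i-s).
\]
Note that $|\psi_i^s-\psi_i|\leq s+O(1)$. By \eqref{eq:commute}, $\Pi_t=L\Pi_{dt}\Lambda$, and so $\Pi_tL=L\Pi_{dt}$.

For a smooth $(q,q)$-form $\Theta$, let $|\Theta|_t$ be the supremum over $y$ of the norm of $a^*dd^c\Theta$ at the point $a^{-1}y$, where $a=N^t(y)$.

\begin{lemma}\label{lem:kernel}
For $s\geq C$ and $S\in\cC_p$, we have $|\langle S-\Pi_{t,s}S,\Theta\rangle|\lesssim(1+t)^{k+1}e^{-2s}|\Theta|_t$.
\end{lemma}

\begin{proof}
We may assume that $S$ is smooth. As $s\to\infty$, $\bigwedge dd^c\psi_i^s$ tends to $[z=z']$ by \cite[III.4.5]{Dem}, so $\Pi_{t,s}S\to S$. It is therefore enough to bound $\langle U,dd^c\Theta\rangle$, where $U$ is given by \eqref{eq:telescope} for $\psi^s$ and $\psi^{s+1}$.

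The integrand vanishes wherever $\log|z_i-z_i'|>\psi_i-s$ for some $i$. So on its support, $\|a^{-1}(z-z')\|\lesssim e^{-s}\max(\|a^{-1}z\|,\|a^{-1}z'\|)$ for all $a\in\cA_t$. Hence $\delta_t(z,z')\lesssim e^{-s}$ there. Divide $\PP^k$ into $O((1+t)^{k+1})$ sets, on each of which $N^t(z)/\|z\|\asymp a$ for a fixed $a\in\cA_t$. In the coordinates $(a^{-1}z,a^{-1}z')$, the corresponding part of the support lies within $O(e^{-s})$ of $\{z=z'\}$.

Cover this part by balls $B$ of radius $e^{-s}$ such that the sets $\pi'(2B)$ have bounded overlap. By \eqref{eq:chart}, the local potentials $\psi_i^s$ and $\psi_i^{s+1}$ have bounded oscillation on $2B$. After rescaling $B$ to unit size, the Chern--Levine--Nirenberg inequality bounds its contribution by
\[
Ce^{-2(q+1)s}|\Theta|_t\cdot e^{2qs}\|a^*S\|_{\pi'(2B)}.
\]
Since $a^*S$ has mass $1$, summing over $B$ and $a$ gives the result.
\end{proof}

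\begin{lemma}\label{lem:compare}
There is $A\geq1$ with the following property. Let $\sigma\geq n\geq1$, $0\leq t\leq d^n\sigma$ and $B:=\{b_n\geq\sigma\}\cup\{d^n\ell\geq t+\sigma\}$. Then, for $S\in\cC_p$ and every test form $\phi$,
\[
|\langle L^n(S-\Pi_{t,A\sigma}S),\phi\rangle|\lesssim e^{-\sigma}\|\phi\|_{C^2}+\|L^nS\|_B\|\phi\|_\infty.
\]
\end{lemma}

\begin{proof}
Outside $B$ we have $\ell\leq2\sigma$. By \eqref{eq:chart} and \eqref{eq:b}, every point $x$ within distance $e^{-C\sigma}$ of $\PP^k\setminus B$ satisfies $b_n(x)\lesssim\sigma$ and $\ell(f^n(x))\leq t+O(\sigma)$. Choose $0\leq\chi\leq1$, supported in this neighborhood and equal to $1$ outside $B$, with $\|\chi\|_{C^2}\leq e^{O(\sigma)}$.

For $x\in\supp\chi$, the branch of Lemma \ref{lem:branch} is defined on $\{\delta_t(F^n(x),\cdot)\leq e^{-O(\sigma)}\}$. There are at most $d^{kn}$ branches over each point. By Cauchy's estimates, the smooth form $\Theta:=d^{-pn}f^n_*(\chi\phi)$ satisfies $|\Theta|_t\leq e^{O(\sigma)}\|\phi\|_{C^2}$. For large $A$, Lemma \ref{lem:kernel} bounds the contribution of $\chi\phi$ by $Ce^{-\sigma}\|\phi\|_{C^2}$.

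Apply this to $\phi=\omega^q$. Both currents have mass $1$, so $(1-\chi)L^n\Pi_{t,A\sigma}S$ has mass at most $\|L^nS\|_B+O(e^{-\sigma})$. This bounds the contribution of $(1-\chi)\phi$.
\end{proof}

\subsection{The asymptotic formula}
Write $S_n:=L^nS$. We use the $T$-psh functions
\[
u:=\frac1{k+1}\sum_i(G_i-G),\qquad u':=\frac{\log|J|}{\deg J}-G-C,
\]
with $C$ chosen so that $u'\leq u\leq0$. We have $u\circ f=du$, $-u\leq\ell\leq-(k+1)u$ and $b=(u-u')\deg J+O(1)$.

\begin{proposition}\label{prop:key}
There is $\kappa>0$ such that, for $S\in\cC_p(e^{\kappa n}d^n)$ and $1\leq M\leq e^{\kappa n}$,
\[
\|S_n-\Pi_MS_n\|_{-2}\lesssim e^{-\kappa n}+\|S_n\|_{\{\ell\geq M\}}.
\]
\end{proposition}

\begin{proof}
We use descending induction on $p$. We may assume that $n$ is large and, by regularization, that $S$ is smooth. Put
\[
\epsilon:=e^{-\kappa n},\qquad m:=\lceil n/10\rceil,\qquad n':=n-m,\qquad\sigma:=\epsilon d^{n'}.
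\]
Apply Lemma \ref{lem:compare} to $S_m$, with $n'$ steps and $t=Md^{n'}$. By \eqref{eq:lipschitz}, replacing $\Pi_{t,A\sigma}$ by $\Pi_t$ costs $O(\epsilon)$, and $L^{n'}\Pi_tS_m=\Pi_MS_n$. So it suffices to show that $S_n$ has mass $O(\epsilon)$ on $\{b_{n'}\geq\sigma,\ \ell<1/\epsilon\}$.

At a point of this set, $b\circ f^i\geq\frac13\sigma d^{-(n'-i)/2}$ for some $i<n'$. With $u_i:=d^{-i}u'\circ f^i$, the set is therefore covered by the sets
\[
B_i:=\{u-u_i\geq C^{-1}\epsilon d^{(n'-i)/2},\ u>-1/\epsilon\}.
\]
Since $S_n\in\cC_p(C/\epsilon)$, we have $\int(u-u_i)S_n\wedge\omega^q\lesssim1/\epsilon$. So the indices with $d^{(n'-i)/2}\geq\epsilon^{-3}$ contribute $O(\epsilon)$ in total. For the other indices, $j:=n-i$ lies in $[n/10,n/5]$ if $\kappa$ is small. Fix such an $i$ and put
\[
v:=\max(u,-2/\epsilon)-\max(u_i,-2/\epsilon)\geq0.
\]
Then $v\gtrsim\epsilon$ on $B_i$. Since $n\epsilon^2\lesssim\epsilon$, it remains to prove that
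\begin{equation}\label{eq:goal}
\int v\,S_n\wedge\omega^q\lesssim\epsilon^3.
\end{equation}

Let $M':=\epsilon^{-A'}$, where $A'$ is large and independent of $\kappa$. We claim that
\begin{equation}\label{eq:descent}
\int v\,S_n\wedge\omega^q\leq\int v\,S_n\wedge(T^q+\Pi_{M'}\omega^q)+O(\epsilon^3).
\end{equation}
This is trivial for $p=k$. For $p<k$, the current $R:=dd^cv\wedge S_n$ is the image under $L^i$ of a difference of two currents in $\cC_{p+1}(Cd^i/\epsilon)$. For small $\kappa$, the induction hypothesis applies to both of them. Their images lie in $\cC_{p+1}(C/\epsilon)$, so they have mass $O(1/\epsilon M')$ on $\{\ell\geq M'\}$. Hence $\|R-\Pi_{M'}R\|_{-2}\lesssim\epsilon^{A'-1}$.

Write $\omega^q-T^q=dd^c\phi$ with $\phi:=(\log|z|-G)\sum_l\omega^l\wedge T^{q-1-l}$. By Lemma \ref{lem:basic}(2), $\langle R-\Pi_{M'}R,\phi\rangle=O(\epsilon^3)$ if $A'$ is large. By Stokes' theorem and the symmetry of the kernel, this pairing equals
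\[
\int v\,S_n\wedge(\omega^q-T^q-\Pi_{M'}\omega^q+\Pi_{M'}T^q).
\]
The last term is nonnegative, so \eqref{eq:descent} follows.

The measure on the right of \eqref{eq:descent} is $2L^n\nu$, where
\[
\nu:=\tfrac12\,S\wedge(T^q+\Pi_{M'd^n}\Lambda^n\omega^q)\in\cC_k(CM'd^n).
\]
We have $v\leq2/\epsilon$, $v\lesssim d^{-i}b\circ f^i$ and $f^i_*L^n\nu=L^j\nu$. By Proposition \ref{prop:orbits},
\[
\int v\,dL^n\nu\lesssim\epsilon^3+\epsilon^{-1}L^j\nu\{b\geq\epsilon^3d^i\}\lesssim\epsilon^3+\epsilon^{-2}\big(M'(d/\lambda)^j\big)^{1/3}.
\]
Since $j\geq n/10$ and $\lambda>d$, this is $O(\epsilon^3)$ for small $\kappa$. So \eqref{eq:goal} holds.
\end{proof}

To pass to arbitrary currents, we use \cite[Theorem 1.3]{DS10}: there is $\lambda_0>1$ such that, for $a\notin\cE$,
\begin{equation}\label{eq:DS}
\|L^n\delta_a-\mu\|_{-2}\lesssim\Big(1+\log^+\frac1{\dist(a,\cE)}\Big)\lambda_0^{-n}.
\end{equation}

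\begin{theorem}\label{thm:asymptotic}
There is $\kappa>0$ such that, for all $S\in\cC_p$ and $1\leq M\leq e^{\kappa n}$,
\[
\|L^nS-\Pi_ML^nS\|_{-2}\lesssim M^{-1}+m_S(e^{\kappa n}).
\]
\end{theorem}

\begin{proof}
We may assume that $n$ and $M$ are large. Take $\kappa$ much smaller than the constant of Proposition \ref{prop:key}. Put $M_0:=e^{\kappa n}$, $\eta:=M^{-1}+m_S(M_0)$, $m:=\lceil n/2\rceil$, $n':=n-m$ and $\sigma:=M_0^2d^{n'}$. Let
\[
S':=\Pi_{0,A\sigma}S_m\in\cC_p(C\sigma),\qquad\widetilde S:=L^{n'}S',\qquad\nu:=S\wedge T^q.
\]
By \eqref{eq:massE}, $\nu$ has mass $O(\eta)$ in the $e^{-CM_0}$-neighborhood $W$ of $\cE$. We compare $S_n$, $\widetilde S$, $\Pi_M\widetilde S$ and $\Pi_MS_n$ in turn.

First, apply Lemma \ref{lem:compare} to $S_m$, with $n'$ steps and $t=0$. The function $h:=\frac12d^{-n'}\sum_{i\leq n'}u'\circ f^i$ is $T$-psh, and $B\subset\{h\leq-2M_0\}$. By Lemma \ref{lem:basic}(4), $\|S_n\|_B\leq L^n\nu\{h\leq-M_0\}+O(\eta)$. If $h(x)\leq-M_0$, then some $f^i(x)$ with $i\leq n'$ lies within $\rho:=\lambda_0^{-n/8}$ of the critical set. For $a\notin W$, \eqref{eq:DS} shows that these points $x$ have $L^n\delta_a$-measure
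\[
\lesssim n\big(\rho^\alpha+M_0\rho^{-2}\lambda_0^{-n/2}\big)\lesssim1/M_0,
\]
provided $\kappa$ is small. Hence $\|S_n\|_B\lesssim\eta$, and
\begin{equation}\label{eq:first}
|\langle S_n-\widetilde S,\phi\rangle|\lesssim e^{-\sigma}\|\phi\|_{C^2}+\eta\|\phi\|_\infty.
\end{equation}

Second, by Lemma \ref{lem:basic}(4) and the inclusion $\cD\subset\cE$,
\[
\|S_n\|_{\{\ell\geq M/2\}}\lesssim M^{-1}+\nu\{u\leq-d^n\}\lesssim M^{-1}+\nu(W)\lesssim\eta.
\]
By \eqref{eq:chart}, the sets $\{\ell\leq M/2\}$ and $\{\ell\geq M\}$ are at distance at least $e^{-M}$. So \eqref{eq:first}, applied to a cut-off function times $\omega^q$, gives $\|\widetilde S\|_{\{\ell\geq M\}}\lesssim\eta$. Proposition \ref{prop:key}, applied to $S'$, now yields $\|\widetilde S-\Pi_M\widetilde S\|_{-2}\lesssim\eta$.

Third, $\Pi_M(\widetilde S-S_n)=L^{n'}\Pi_t(S'-S_m)$ with $t:=Md^{n'}\leq\sigma/M_0$. Regularize the functions defining $\Pi_t$ at the scale $e^{-3t}$. By \eqref{eq:chart} they change by $O(1)$, which costs $O(d^{-n'})$ by \eqref{eq:lipschitz}. The new kernel is smooth, with $C^2$-norm at most $e^{Ct}$. By Lemma \ref{lem:kernel}, $\|S'-S_m\|_{-2}\lesssim e^{-2\sigma}$. So the new operator sends $S'-S_m$ to a form between $\pm e^{-\sigma}\omega^p$. The image of this form under $L^{n'}$ has mass $O(e^{-\sigma})$, which completes the proof.
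\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We first estimate the main term of Theorem \ref{thm:asymptotic}.

\begin{lemma}\label{lem:energy}
For $S\in\cC_p$, $t\geq1$ and $0<\theta<1$,
\[
\|L^n\Pi_tS-T^p\|_{-2}\lesssim td^{-n}\big(\theta+\theta^{-k-1}\varepsilon_S(t)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lipschitz}, we may replace $G_i^t$ by $\log N_i^t$ in the definition of $\psi_i$. On $\JJ$, put $\vartheta:=dd^c\psi^0$ and $v_i:=\psi_i-\psi^0$. Then $-t'\leq v_i\leq0$ with $t'=t+O(1)$. By \eqref{eq:telescope}, $K_\psi S-\omega^p=dd^cU$ with $U\leq0$. For smooth $R\in\cC_{q+1}$ we have $\langle U,R\rangle=\langle v_0,\dots,v_k\rangle_\Omega$, where $\Omega:=\pi^*R\wedge\pi'^*S$. Also $\|L^n\omega^p-T^p\|_{-2}\lesssim d^{-n}$. By Lemma \ref{lem:basic}(1), it suffices to bound this mixed energy by $Ct(\theta+\theta^{-k-1}\varepsilon_S(t))$.

The mixed energy is the sum, over the nonempty sets $I=\{i_1,\dots,i_c\}$, of the symmetric multilinear terms
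\[
[v_I]:=\int v_{i_1}\,dd^cv_{i_2}\wedge\dots\wedge dd^cv_{i_c}\wedge\vartheta^{k+1-c}\wedge\Omega.
\]
Conversely, each such term is an alternating sum of mixed energies with at most $c$ nonzero entries. Fix $I$ and let $v:=\max_{i\in I}v_i$. It follows that a term with $c$ entries, all $\vartheta$-psh and lying between $v$ and $0$, has modulus at most $2^cP_c(v,\Omega)$.

Put $s:=2\theta t'$ and $\rho_i:=v_i-\max(v_i,-s)$. Then $[v_I]=[\rho_I]+O(s)$. Define $\rho_i'$ in the same way from $\max(v_i,v/\theta)$. On $\{v<-\theta t'\}$ we have $\rho_i'=\rho_i$ for all $i\in I$. Near a point of $\{v>-s\}$, we have $\rho_i=\rho_i'=0$ for some $i\in I$. These two open sets cover $\JJ$, so $[\rho_I]=[\rho_I']$. Each $\theta\rho_i'$ is a difference of two $\vartheta$-psh functions lying between $v$ and $0$. Hence
\[
|[v_I]|\lesssim\theta t+\theta^{-c}P_c(v,\Omega).
\]

It remains to show that $P_c(v,\Omega)\lesssim t\varepsilon_S(t)$. If $Z_I=\emptyset$, then $v=O(1)$ and this is clear. Otherwise $\dim Z_I\leq k-c$, so there are $k+1-c$ linear forms $l_j(z)$ with no common zero on $Z_I$. Average the hyperplanes of $\PP^{2k+1}$ close to $\{l_j(z)=0\}$. This gives smooth positive closed forms $\vartheta_j\lesssim\vartheta$, cohomologous to $\vartheta$ and supported near these hyperplanes. With $\Omega':=\Omega\wedge\bigwedge_j\vartheta_j$, the Lipschitz property of the energy gives $P_c(v,\Omega)=P_c(v,\Omega')+O(1)$.

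On $\supp\Omega'$ we have $v\geq\varphi_I^t\circ\pi'-O(1)$. This is clear where $|z'|\geq|z|$. Where $|z|\geq|z'|$, the point $[z]$ stays at a definite distance from $Z_I$, so $v\geq-O(1)$. Now enlarge the reference form to $\vartheta+\pi'^*\omega$ and use the monotonicity of the energy. By unitary invariance, each $\pi'_*(\vartheta^l\wedge\pi^*R)$ is zero or a power of $\omega$. We obtain
\[
P_c(v,\Omega)\lesssim1+P_c(\varphi_I^t,S).
\]
By \eqref{eq:compareI}, \eqref{eq:scaling} and the convexity of $P_c$, the right side is $\lesssim1+\sum_VP_c(\varphi_{V,t},S)$, where $V$ runs over the members of $\cV$ contained in $Z_I$. These have codimension at least $c$, so the last expression is at most $t\varepsilon_S(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\kappa$ as in Theorem \ref{thm:asymptotic}, and put $\epsilon:=\varepsilon_S(e^{\kappa n})\geq e^{-\kappa n}$. We may assume that $\epsilon<1$. Apply that theorem and Lemma \ref{lem:energy} with $\theta:=\epsilon^{1/(k+2)}$, $M:=\theta^{-1/2}$ and $t:=Md^n$. This gives
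\[
\|L^nS-T^p\|_{-2}\lesssim M^{-1}+\epsilon+M\theta\lesssim\epsilon^{1/(2k+4)},
\]
which is the first inequality, after decreasing $\kappa$.

For the second inequality, put $\Delta:=\|L^nS-T^p\|_{-2}+d^{-n}$. Let $V=V_w\in\cV$, $I:=\{i:w_i>0\}$, $c:=\#I$ and $g_t:=\max_{i\in I}G_i^t-G$. Define
\[
\widetilde P(S,t):=\sum_{j=0}^{\min(q,c-1)}\int-g_t\,(T+dd^cg_t)^j\wedge T^{q-j}\wedge S.
\]
By the Lipschitz property, $\widetilde P(S,t)=P_c(\varphi_I^t,S)+O(1)$. So \eqref{eq:compareV} and \eqref{eq:scaling} give $1+\widetilde P(S,t)\asymp1+P_V(S,t)$. Since $g_{dt}\circ f=dg_t$, we have $\widetilde P(S,d^n)=d^n\widetilde P(L^nS,1)$.

The function $P_V(T^p,t)=P_V(\omega^p,t)+O(1)$ is bounded in $t$, by \cite[III.4.5]{Dem}. Hence $\widetilde P(T^p,1)=0$. Since $g_1$ is H\"older continuous, Lemma \ref{lem:basic}(2) gives $d^{-n}P_V(S,d^n)\lesssim\Delta^\alpha$ for some $\alpha>0$.

Next, $f^{-1}(\cE)=\cE$, so the {\L}ojasiewicz inequality gives $\dist(x,\cE)\lesssim\dist(f^n(x),\cE)^{A^{-n}}$ for some $A>1$. Let $\nu:=S\wedge T^q$. Then
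\[
\nu\{\dist(\cdot,\cE)\leq e^{-(dA)^n}\}\leq L^n\nu\{\dist(\cdot,\cE)\leq Ce^{-d^n}\}.
\]
By Lemma \ref{lem:basic}(2), $\|L^n\nu-\mu\|_{-2}\lesssim\Delta^\alpha$. Testing with a cut-off function at the scale $\Delta^{\alpha/4}$ bounds the right side by a constant times a positive power of $\Delta$. Now use \eqref{eq:massE} and the inequality $m_S(t^2)\leq t^{-1}+\|S\|_{\{\dist(\cdot,\cE)\leq e^{-t}\}}$. We get $m_S(e^{n/\kappa})\lesssim\Delta^\kappa$ for small $\kappa$. All the terms of $\varepsilon_S$ are decreasing, so the second inequality follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
It suffices to show that $t\varepsilon_S(t)$ is bounded.

In case (1), $S$ is PB near $\cE$ \cite{Ahn}. This means that it is bounded, for the DSH norm, on smooth forms supported in a neighborhood of $\cE$. Let $\chi$ be a cut-off function supported there and equal to $1$ near $\cE$. Replacing $\varphi_{V,t}$ by $\varphi:=\frac12\log(e^{2\varphi_V}+e^{-2t})-1$ changes $P_V$ by $O(1)$. For $j<\operatorname{codim}V$, the forms $\chi\varphi\,(\omega+dd^c\varphi)^j\wedge\omega^{q-j}$ have DSH norm bounded independently of $t$. Away from $\cE$, the function $\varphi$ is bounded in $C^2$. So $P_V(S,t)$ is bounded. The same argument, with $j=0$ and a quasi-psh function with logarithmic poles along $\cE$, bounds $tm_S(t)$.

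In case (2), $\log\dist(\cdot,\cE)$ is integrable on $Z$. Moreover $\dim(Z\cap V)\leq q-\operatorname{codim}V$, so $P_V(S,t)$ has a finite limit by \cite[III.4.5]{Dem}.
\end{proof}

\section{Algebraic cycles}\label{sec:cycles}
We compare $f$ with the power map $F_0(z):=(z_0^d,\dots,z_k^d)$, whose pull-back operator we denote by $L_0$. For $F_0$ itself, the limits of pull-backs of subvarieties were found by Babaee \cite{Bab}.

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
We may assume that $Z$ is irreducible. Pass to a normalized iterate for which each component of $\cE$ is totally invariant. These components are linear subspaces \cite{MY}. On cycles contained in one of them, $L$ is the operator of the restricted map. By induction on $k$, we may therefore assume that $Z\not\subset\cE$. Below, multiplicative constants may depend on $Z$, but exponents do not.

Put $S:=[Z]/\deg Z$, so that $m_S(t)=O(1/t)$. Let $\Xi_M$ be the operator $K_\psi$ with $\psi_i:=\max(G_i^M(z),\log N_i^M(z'))$. Since $N^{dt}\circ F_0=(N^t)^d$, \eqref{eq:commute} gives $L^n\Xi_{Md^n}=\Xi_ML_0^n$. By Theorem \ref{thm:asymptotic} and \eqref{eq:lipschitz},
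\[
\|L^nS-\Xi_ML_0^nS\|_{-2}\lesssim1/M\qquad(1\leq M\leq e^{\kappa n}).
\]
So it suffices to prove that, for $M=e^{\kappa n}$ with $\kappa$ small,
\begin{equation}\label{eq:cauchy}
\|\Xi_M(L_0^{n+1}S-L_0^nS)\|_{-2}\lesssim1/M.
\end{equation}

Let $Y$ be the smallest coordinate subspace containing $Z$. On its open torus, use logarithmic coordinates $\zeta=x+iy$. For $t\geq1$, let $S^t$ be the current, invariant under the compact torus, whose value on an invariant test form $\phi=\sum\phi_{IJ}(x)\,d\zeta_I\wedge d\bar\zeta_J$ is
\[
\langle S^t,\phi\rangle:=t^{-q}\Big\langle S,\sum\phi_{IJ}(x/t)\,d\zeta_I\wedge d\bar\zeta_J\Big\rangle.
\]
For $t=d^n$, this is the average of $L_0^nS$ over the compact torus. Hence $\Xi_ML_0^nS=\Xi_MS^t$.

Let $\iota_\xi$ be the contraction with $\xi:=\sum x_j\,\partial/\partial\zeta_j$. We have $2(\partial\iota_\xi+\iota_\xi\partial)\phi=(q+\sum x_j\partial_{x_j})\phi$. Since $S$ is closed,
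\[
t\frac d{dt}\langle S^t,\phi\rangle=-2\langle S^t,\iota_\xi\partial\phi\rangle.
\]
On finitely many charts of a resolution of $Z$, with coordinates $s_l$, we can write $\zeta=\sum a_l\log s_l+h(s)$, where the $a_l$ are integer vectors and $h$ is holomorphic. So $Z\cap\{|x|\leq\rho\}$ has Euclidean volume $O(\rho^q)$ for $\rho\geq1$. Moreover, $\xi$ differs by a bounded vector from the tangent vector $\sum\log|s_l|\,s_l\,\partial/\partial s_l$. Forms of bidegree $(q+1,q)$ vanish on $Z$, so only this bounded vector contributes. For $\phi$ supported in $\{|x|\leq\rho\}$, we conclude that
\begin{equation}\label{eq:toric}
|\langle S^{dt}-S^t,\phi\rangle|\lesssim\rho^qt^{-1}\|\phi\|_{C^1}.
\end{equation}

Now let $t=d^n$. Convolve $S^t$ and $S^{dt}$ in the variable $x$, at the scale $1/M$. A translation of this size changes $\log N^M$ by $O(1/M)$. By \eqref{eq:lipschitz}, the images under $\Xi_M$ therefore change by $O(1/M)$. We split the integral defining $\Xi_M$ according to whether $|x|<M^2$ at the point $z'$.

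On $\{|x|<M^2\}$, \eqref{eq:toric} shows that the difference of the two convolved currents has coefficients $O(M^A/t)$, where $A$ depends only on $k$. On this set, the positive closed current $\frac12M^2dd^c\log\sum|z_j|^{2/M^2}$ of mass $1$ on $Y$ dominates a constant times $M^{-2}$ times the Euclidean form. After increasing $A$, the difference thus lies between $\pm CM^At^{-1}R$ for some $R\in\cC_p$. Its contribution is $O(M^A/t)$.

For the complement, let $v$ be the mean of $\log(|z_j|/\|z\|)$ over the coordinates of $Y$, so that $-v\asymp|x|$. With $T_0:=dd^c\log\|z\|$, we have $\int v\,S^t\wedge T_0^q=t^{-1}\int v\,S\wedge T_0^q=O(1)$. Since $\psi_i-\psi^0=O(M)$, integration by parts gives
\[
\int-(v\circ\pi')\bigwedge_idd^c\psi_i\wedge\pi'^*S^t\wedge\pi^*\omega^q\lesssim M.
\]
The same holds for $S^{dt}$ and for the translates. So the set $\{|x|\geq M^2\}$ contributes $O(1/M)$.

This proves \eqref{eq:cauchy} as soon as $(A+1)\kappa\leq\log d$. Hence $\|L^{n+1}S-L^nS\|_{-2}\lesssim e^{-\kappa n}$, and the theorem follows.
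\end{proof}

\end{document}
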